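\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Tur\'an's theorem for the $p$-energy of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $K_{r+1}$-free graph of order $n$, let $T_r(n)$ be the Tur\'an graph, and let $\E_p$ denote the sum of the $p$-th powers of the absolute values of the adjacency eigenvalues. The inequality
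\[
\E_p(G)\le \E_p(T_r(n))
\]
is Tur\'an's theorem when $p=2$, and becomes the spectral Tur\'an theorem as $p\to\infty$. Nikiforov raised the problem of maximizing the $p$-energy for $p>2$. We prove the inequality for all $n$, all $r\ge2$ and all real $p\ge 2$, with equality only for $T_r(n)$. For $p\ge3$ we use a matrix from the work of Elphick, Jayarajan and Kannan to show that Zykov symmetrization applies to the $p$-energy. We also give examples in which symmetrization fails for $2<p<3$, and in which the inequality fails for $p<2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G$ is a finite simple graph of order $n$ and size $m$, with adjacency matrix $A$ and eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. For real $p>0$, the $p$-energy of $G$ is
\[
\E_p(G)=\sum_{i=1}^n|\lambda_i|^p .
\]
For $p\ge1$ this is the $p$-th power of the Schatten $p$-norm of $A$. In particular $\E_2(G)=2m$, and $\E_p(G)^{1/p}\to\lambda_1$ as $p\to\infty$.

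\begin{definition}
The Tur\'an graph $T_r(n)$ is the complete $r$-partite graph of order $n$ whose part sizes differ by at most one. Empty parts are allowed, so $T_r(n)=K_n$ when $r\ge n$.
\end{definition}

Tur\'an \cite{Turan} proved that $T_r(n)$ is the unique $K_{r+1}$-free graph of order $n$ with the most edges. Guiduli \cite{Guiduli} and Nikiforov \cite{Nik07} proved that it also has the largest spectral radius. So the same graph is extremal at both ends of the range $2\le p\le\infty$.

In his survey of graph norms, Nikiforov \cite[Section~4]{Nik16} raised the problem of maximizing $\E_p$ inside this range. He conjectured that $K_n$ is extremal among all graphs, and among $r$-partite graphs the expected answer is $T_r(n)$. We state the problem in a form that contains both cases.

\begin{con}\label{con:main}
Let $r\ge2$ and $p>2$. Every $K_{r+1}$-free graph $G\ne T_r(n)$ of order $n$ satisfies
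\[
\E_p(G)<\E_p(T_r(n)).
\]
\end{con}

The case $r=2$ follows quickly from Nosal's inequality \cite{Nosal}. For the case $r\ge n$ and related questions see Lazarevi\'c \cite{Laz} and Lin \cite{Lin}; we claim no priority for that case. Even exponents count closed walks. For instance, $p=4$ follows for large $n$ from the results of Gy\H{o}ri, Pach and Simonovits \cite{GPS} and of Gerbner and Palmer \cite{GP} on $4$-cycles and $3$-vertex paths. Liu, Tang and Zhang \cite{LTZ} recently proved that the squares of the positive eigenvalues of a $K_{r+1}$-free graph sum to at most $(1-1/r)^2n^2$, which controls the positive part of $\E_p$. The opposite problem, of minimizing $\E_p$ over connected graphs, was solved by Liu and Tang \cite{LT}. We know of no earlier proof of Conjecture~\ref{con:main} for $3\le r<n$ at any exponent that is not an even integer.

Our starting point is the method by which Elphick, Jayarajan and Kannan \cite{EJK} bound vector chromatic numbers. Given a positive semidefinite matrix $Q$ and an orthonormal eigenbasis $z^1,\dots,z^n$ of $A$, they form the matrix
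\begin{equation}\label{eq:P}
P_{ij}=(z^i\circ z^j)^\top Q\,(z^i\circ z^j),
\end{equation}
where $\circ$ is the entrywise product. The construction goes back to Wocjan, Elphick and Anekstein \cite{WEA}. The matrix $P$ is symmetric and nonnegative. If $Q\circ A$ is a multiple of $A$, then the list of eigenvalues of $A$ is an eigenvector of $P$, and this reduces trace inequalities to scalar ones. In \cite{EJK} the matrix $Q$ comes from a vector coloring. We take instead a matrix of rank one supported on two nonadjacent vertices, so that $Q\circ A=0$.

We prove Conjecture~\ref{con:main} in full. Section~\ref{sec:zykov} uses \eqref{eq:P} to obtain a spectral form of Zykov symmetrization. Section~\ref{sec:multi} compares complete multipartite graphs and deduces the conjecture for $p\ge3$. Section~\ref{sec:small} proves it for $2<p<3$. Section~\ref{sec:counter} shows that neither of the thresholds $2$ and $3$ can be lowered.

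\section{Zykov symmetrization}\label{sec:zykov}

In this section we reduce the maximization of $\tr f(A)=\sum_i f(\lambda_i)$ to complete multipartite graphs, for a large class of functions $f$. We write $h[x_0,\dots,x_k]$ for the divided difference of a smooth function $h$, with repeated nodes allowed. It equals $h^{(k)}(x)/k!$ for some $x$ in the convex hull of the nodes.

\begin{definition}
Two vertices are twins if they have the same open neighborhood. For distinct nonadjacent vertices $u,v$, let $G_{uv}$ be obtained from $G$ by deleting $v$ and adding a twin of $u$.
\end{definition}

This operation is due to Zykov \cite{Zykov}. It does not increase the clique number, and $G_{uv}$ and $G_{vu}$ have $2m$ edges in total.

\begin{lem}\label{lem:convex}
Let $f\in C^2(\mathbb R)$ have convex second derivative. If $u,v$ are distinct nonadjacent vertices of $G$, then
\[
2\tr f(A(G))\le \tr f(A(G_{uv}))+\tr f(A(G_{vu})).
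\]
\end{lem}

\begin{proof}
For $-1\le t\le1$, let $M_t$ be obtained from $A$ by multiplying row and column $u$ by $\sqrt{1+t}$, and row and column $v$ by $\sqrt{1-t}$. A rotation in the coordinates $u,v$ shows that $M_1$ and $M_{-1}$ have the spectra of $G_{uv}$ and $G_{vu}$. It is therefore enough to prove that $F(t)=\tr f(M_t)$ is convex.

All the spectra lie in $[-2n,2n]$. On this interval the Bernstein polynomials of $f''$ are convex and converge uniformly to $f''$. So we may assume that $f$ is a polynomial with $f^{(4)}\ge0$ on $[-2n,2n]$.

Fix $t\in(-1,1)$. Let $z^1,\dots,z^n$ be an orthonormal eigenbasis of $M=M_t$, with eigenvalues $x_1,\dots,x_n$. Let $s$ be the vector with $s_u=1/(1+t)$, $s_v=-1/(1-t)$ and all other entries zero. Put $U=\operatorname{diag}(s)$ and $Q=ss^\top$. Then \eqref{eq:P} gives
\[
P_{ij}=\big((z^i)^\top Uz^j\big)^2\ge0 .
\]

\begin{claim}\label{cl:kernel}
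$\sum_jP_{ij}x_j=0$ for every $i$.
\end{claim}
The sum equals $(z^i)^\top UMUz^i$. Since $u$ and $v$ are nonadjacent, $UMU=Q\circ M=0$.

\begin{claim}\label{cl:hess}
$F''(t)=\sum_{i,j}P_{ij}\,x_ix_j\,f'[x_i,x_j]$.
\end{claim}
By linearity we may take $f(x)=x^\ell$. As $M_{t+\varepsilon}=(I+\varepsilon U)^{1/2}M(I+\varepsilon U)^{1/2}$, we have $F(t+\varepsilon)=\tr(M+\varepsilon MU)^\ell$. Hence
\[
F''(t)=\ell\sum_{a+b=\ell-2}\tr\big(M^{a+1}UM^{b+1}U\big)
=\sum_{i,j}P_{ij}\,x_ix_j\cdot\ell\sum_{a+b=\ell-2}x_i^ax_j^b,
\]
which proves the claim.

The recursion for divided differences gives
\[
f'[x,y]=f'[x,0]+f'[0,y]-f'[0,0]+xy\,f'[x,y,0,0].
\]
Substitute this in Claim~\ref{cl:hess}. Each of the first three terms depends on at most one variable, so it contributes zero by Claim~\ref{cl:kernel} and the symmetry of $P$. Therefore
\[
F''(t)=\sum_{i,j}P_{ij}\,x_i^2x_j^2\,f'[x_i,x_j,0,0]\ge0. \qedhere
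\]
\end{proof}

\begin{thm}\label{thm:zykov}
Let $f\in C^2(\mathbb R)$ have convex second derivative. Among the $K_{r+1}$-free graphs of order $n$ that maximize $\tr f(A)$, consider those with the fewest edges. At least one of them is complete multipartite.
\end{thm}

\begin{proof}
Choose such a graph $G$ with as many pairs of twins as possible. Suppose that $u,v$ are nonadjacent and are not twins, and that $u$ has at least as many twins as $v$. By Lemma~\ref{lem:convex}, both $G_{uv}$ and $G_{vu}$ are maximizers. They have $2m$ edges in total and neither has fewer than $m$, so each has $m$ edges.

Twins in $G$ other than $v$ remain twins in $G_{uv}$, and the new vertex has more twins than $v$ had. This contradicts the choice of $G$. Thus any two nonadjacent vertices are twins, and $G$ is complete multipartite.
\end{proof}

\section{Complete multipartite graphs}\label{sec:multi}

The aim of this section is the following result.

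\begin{thm}\label{thm:large}
Conjecture~\ref{con:main} holds for every real $p\ge3$.
\end{thm}

Fix $p\ge3$. For reals $n_1,\dots,n_r\ge0$, let $M$ be the $r\times r$ matrix with zero diagonal and off-diagonal entries $\sqrt{n_in_l}$. When the $n_i$ are integers, $M$ has the same nonzero eigenvalues as the complete multipartite graph with these part sizes. The matrix $M$ is a rank one perturbation of $-\operatorname{diag}(n_i)$. Consequently, a positive part size $c$ that occurs $\ell$ times gives the eigenvalue $-c$ with multiplicity $\ell-1$, and the remaining nonzero eigenvalues are the roots of
\begin{equation}\label{eq:sec}
\sum_i\frac{n_i}{x+n_i}=1 .
\end{equation}
Suppose that at least two parts are nonempty. Then the roots are simple. One root $\lambda$ is positive, and the others have the form $-\theta_i$, with one $\theta_i$ between any two consecutive distinct positive part sizes. Since $\tr M=0$, every $\theta_i$ is at most $\lambda$.

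Start with integer sizes, and choose two parts with sizes $a_0\ge b_0+2$. For $0\le t\le 1$, give them the sizes $a=a_0-t$ and $b=b_0+t$. Let $c_l$ denote the sizes of the other nonempty parts, and put
\[
\mu=\frac{a+b}2,\qquad y=ab,\qquad N=\sum_lc_l,\qquad F(t)=\tr|M|^p .
\]
The function $F$ is continuous on $[0,1]$. For $0<t<1$ the sizes $a>b$ are not integers, so only the roots of \eqref{eq:sec} move. Implicit differentiation shows that a root $x$ moves with velocity $(a-b)\xi(x)$, where
\[
\xi(x)=\frac{2x(x+\mu)}{(x+a)^2(x+b)^2\sum_i n_i/(x+n_i)^2}.
\]
In particular, $\lambda$ increases with $t$. The traces of $M$, $M^2$ and $M^3$ are $0$, $2e_2$ and $6e_3$, where $e_i$ is the $i$-th elementary symmetric function of the sizes. Differentiating them gives, with sums over the roots,
\begin{equation}\label{eq:moments}
\sum\xi(x)=0,\qquad \sum x\,\xi(x)=1,\qquad \sum x^2\xi(x)=2N .
\end{equation}

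These relations are invariant under scaling. For a given $t\in(0,1)$, we therefore divide all sizes and eigenvalues by $\lambda$, so that $\lambda=1$. With this normalization, set
\[
Z=(1+a)(1+b)=1+2\mu+y,\qquad s=\sum_l\frac{c_l}{1+c_l},\qquad q=\sum_l\Big(\frac{c_l}{1+c_l}\Big)^2 .
\]
Equation \eqref{eq:sec} at $x=1$ says that $s=(1-y)/Z$. We also have $\xi(1)=2(1+\mu)/W$, where
\begin{equation}\label{eq:W}
W=Z^2\sum_i\frac{n_i}{(1+n_i)^2}=2\mu+4y+2\mu y+Z^2(s-q)=1+4\mu+4y-y^2-Z^2q .
\end{equation}

\begin{lem}\label{lem:criteria}
Each of the following conditions implies that $F'(t)>0$:
\begin{center}
\textup{(i)} $\theta_i\le\mu$ for all $i$;\qquad
\textup{(ii)} $W\ge4\mu(1+\mu)$;\qquad
\textup{(iii)} $(2N+\mu)W\le4(1+\mu)$.
\end{center}
\end{lem}

\begin{proof}
Write $\xi_0=\xi(1)>0$ and $\xi_i=\xi(-\theta_i)$. The derivative $F'(t)$ is a positive multiple of
\[
D=\xi_0-\sum_i\xi_i\theta_i^{p-1}.
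\]
Since $\xi_i$ has the sign of $\theta_i-\mu$, condition (i) gives $D>0$. So assume that (i) fails, and hence that $\mu<1$.

Put $w_i=\xi_i(\theta_i-\mu)\ge0$ and $\varphi(\theta)=(\theta^{p-1}-\mu^{p-1})/(\theta-\mu)$. From \eqref{eq:moments} we obtain
\begin{gather*}
D=\xi_0(1+\mu^{p-1})-\sum_iw_i\varphi(\theta_i),\\
\sum_iw_i=\xi_0(1+\mu)-1,\qquad \sum_iw_i\theta_i=2N+\mu-\xi_0(1+\mu).
\end{gather*}
Condition (ii) means $2\mu\xi_0\le1$, and gives $\sum w_i\le\xi_0(1-\mu)$. Condition (iii) means $2N+\mu\le2\xi_0$. As $\theta_i\le1$, either condition implies
\[
\sum_i w_i\theta_i\le\xi_0(1-\mu).
\]

The function $\varphi(\theta)=(p-1)\int_0^1(\mu+\tau(\theta-\mu))^{p-2}\,d\tau$ is convex because $p\ge3$. On $[0,1]$ it thus lies below its chord $\mu^{p-2}+\theta(1-\mu^{p-2})/(1-\mu)$. It follows that
\[
\sum_iw_i\varphi(\theta_i)\le\mu^{p-2}\big(\xi_0(1+\mu)-1\big)+\xi_0(1-\mu^{p-2})=\xi_0(1+\mu^{p-1})-\mu^{p-2}.
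\]
Hence $D\ge\mu^{p-2}>0$.
\end{proof}

\begin{lem}\label{lem:balance}
Among complete multipartite graphs of order $n$ with at most $r$ parts, $T_r(n)$ is the unique maximizer of $\E_p$.
\end{lem}

\begin{proof}
Let $H\ne T_r(n)$ have part sizes $n_1\ge\cdots\ge n_r\ge0$, so that $n_1\ge n_r+2$. We show that $H$ is not a maximizer. To do so, we choose two parts for which Lemma~\ref{lem:criteria} applies at every $t\in(0,1)$.

\medskip\noindent\textbf{Case 1:} $n_1\ge n_2+2$. Take $(a_0,b_0)=(n_1,n_2)$. If no other part is nonempty, then $\theta_1=\sqrt{ab}<\mu$ and (i) holds. Otherwise let $c=\max c_l$. Then $c<b<\mu$, and $c\le1$ by \eqref{eq:sec}. Moreover
\[
y\ge c(2\mu-c),\qquad Z\ge(1+c)(1+2\mu-c).
\]

Suppose first that $c\le2\mu-1$. Then
\[
\sum_l\frac{c_l}{\mu-c_l}\le\frac{1+c}{\mu-c}\,s\le\frac{1-c(2\mu-c)}{(\mu-c)(1+2\mu-c)}\le1,
\]
since the last denominator exceeds its numerator by $(1+\mu)(2\mu-1-c)$. The largest $\theta_i$ is the point of $(b,a)$ at which the increasing function $\theta\mapsto\sum_i n_i/(n_i-\theta)$ equals $1$. At $\theta=\mu$ this function equals $2-\sum_lc_l/(\mu-c_l)\ge1$. So (i) holds.

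Suppose next that $c>2\mu-1$. We have $s-q\ge s/(1+c)$, so \eqref{eq:W} gives
\[
W\ge2\mu+4y+2\mu y+(1+2\mu-c)(1-y)=1+4\mu-c+(3+c)y .
\]
Using $y\ge c(2\mu-c)$, we get
\[
W-4\mu(1+\mu)\ge(1-2\mu+c)(1+2\mu-2c-c^2)\ge0 .
\]
So (ii) holds.

\medskip
In the remaining cases $n_1\le n_2+1$, and we take $(a_0,b_0)=(n_1,n_r)$. The part of size $n_2$ is one of the other parts, and it is nonempty. Before normalization, $\lambda$ is at least $\lambda_1(H)$, which is at least the minimum degree $n-n_1$.

\medskip\noindent\textbf{Case 2:} at least two other parts are nonempty. Then $n-n_1\ge n_1+n_r$. After normalization, $\mu\le1/2$ and $c_l\le1$ for all $l$, which gives $N\le s+2q$. Put $V=(1+4\mu+4y-y^2)/Z^2$. By \eqref{eq:W} and the AM--GM inequality,
\[
(2N+\mu)W\le4Z^2\Big(\frac{2s+\mu}4+q\Big)(V-q)\le h(y)^2,
\]
where
\[
h(y)=Z\Big(\frac{2s+\mu}4+V\Big)=\frac{1-y}2+\frac{\mu Z}4+\frac{1+4\mu+4y-y^2}{Z}.
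\]
For $0\le y\le\mu^2\le1/4$ we have $Z\le9/4$, and so
\[
h'(y)=-\frac12+\frac\mu4+\frac{3+4\mu-2y-4\mu y-y^2}{Z^2}\ge-\frac12+\frac{16}{27}>0 .
\]
Therefore
\[
h(y)\le h(\mu^2)=\frac32+\frac94\mu-\mu^2+\frac14\mu^3\le2+\mu-\frac{\mu^2}4\le2\sqrt{1+\mu}.
\]
For the middle inequality, note that the difference of its two sides decreases on $[0,1/2]$ and equals $1/32$ at $\mu=1/2$. So (iii) holds.

\medskip\noindent\textbf{Case 3:} exactly one other part is nonempty. If $H$ is the path on three vertices, then $\E_p(H)=2\cdot2^{p/2}<2^p+2=\E_p(K_3)$ and we are done. Otherwise $\lambda_1(H)\ge\frac34(n_1+n_r)$. Indeed, if $n_r\ge1$ then $\lambda_1(H)\ge n_1+n_r-1$ and $n_1+n_r\ge4$. If $n_r=0$ then $\lambda_1(H)=\sqrt{n_1n_2}$ and $n_2\ge\frac23n_1$.

Thus $\mu\le2/3$ after normalization. Here $q=s^2$ and $N=s/(1-s)$, so
\[
2N=\frac{1-y}{\mu+y},\qquad W=4\mu+6y-2y^2 .
\]
Since $y\le\mu^2\le4/9$, we obtain
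\[
(2N+\mu)W=4+4\mu^2+y(6\mu-4-2\mu y)+\frac{2y(1-y)^2}{\mu+y}\le4+4\mu^2+\frac{2\mu}{1+\mu}\le4+4\mu .
\]
So (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The function $|x|^p$ has convex second derivative for $p\ge3$. By Theorem~\ref{thm:zykov} and Lemma~\ref{lem:balance}, the graph $T_r(n)$ maximizes $\E_p$ among $K_{r+1}$-free graphs of order $n$, and no maximizer has fewer edges. By the uniqueness in Tur\'an's theorem, there is no other maximizer.
\end{proof}

\begin{rem}
Theorem~\ref{thm:zykov} also applies to $f(x)=e^x$. We have $\det(xI-M)=x^r-\sum_{i\ge2}(i-1)e_ix^{r-i}$. By Newton's identities, each $\tr M^\ell$ with $\ell\ge1$ is a polynomial in the $e_i$ with nonnegative coefficients, and each $e_i$ is largest for balanced parts. Hence $T_r(n)$ also maximizes the Estrada index $\sum_ie^{\lambda_i}$ among $K_{r+1}$-free graphs of order $n$.
\end{rem}

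\section{Exponents between two and three}\label{sec:small}

\begin{thm}\label{thm:small}
Conjecture~\ref{con:main} holds for $2<p<3$.
\end{thm}

Write $T=T_r(n)$, and let $m_T$ and $\lambda_T$ be its size and spectral radius. Let $G\ne T$ be $K_{r+1}$-free of order $n$. By Tur\'an's theorem,
\[
\delta:=2(m_T-m)\ge2 .
\]
If $r=2$, Nosal's inequality $\lambda_1^2\le m$ for triangle-free graphs \cite{Nosal} gives
\[
\E_p(G)\le2m\lambda_1^{p-2}\le2m^{p/2}<2m_T^{p/2}=\E_p(T).
\]
If $r>n$, we may replace $r$ by $\max\{n,2\}$. So from now on $3\le r\le n$. Write
\[
n=kr+j\quad(0\le j<r),\qquad \alpha=\frac{j(k+1)}n .
\]
The average degree of $T$ is $d_T=n-k-\alpha$, and that of $G$ is $d=d_T-\delta/n$. Put $\epsilon=\lambda_T-d_T$.

If $j=0$, the nonzero eigenvalues of $T$ are $\lambda_T=d_T$ and $-k$, the latter with multiplicity $r-1$. If $j\ge1$, they are $-k$ with multiplicity $r-j-1$, $-(k+1)$ with multiplicity $j-1$, and the two roots $\lambda_T$ and $-\theta$ of \eqref{eq:sec}. Here $k<\theta<k+1$, and \eqref{eq:sec} reads $(x+k)(x+k+1)=nx+rk(k+1)$. Taking the sum of the roots, and then substituting $x=-\theta$, gives
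\begin{equation}\label{eq:eps}
\epsilon=\theta-k-1+\alpha,\qquad n\epsilon=(\theta-k)(k+1-\theta).
\end{equation}
In both cases $0\le\epsilon\le1/(4n)$.

Let $x_+=\max\{x,0\}$. For $\sigma\ge0$ define
\[
g_\sigma(x)=(|x|-\sigma)_+^2,\qquad \Delta(\sigma)=\tr g_\sigma(A)-\tr g_\sigma(A(T)),\qquad I(L)=\int_0^L\Delta(\sigma)\,d\sigma .
\]
The function $|x|^p$ is a positive multiple of $\int_0^\infty g_\sigma(x)\sigma^{p-3}d\sigma$. Integration by parts therefore gives a constant $C_p>0$ with
\begin{equation}\label{eq:parts}
\E_p(G)-\E_p(T)=C_p\int_0^\infty I(L)L^{p-4}\,dL .
\end{equation}
The boundary terms vanish because $2<p<3$, $I(L)=O(L)$ near $0$, and $I$ is eventually constant. We shall prove that $I\le0$.

We write $\norm{\cdot}$ for the operator norm, $\norm{\cdot}_F$ for the Frobenius norm, $\one$ for the all-ones vector, and $J=\one\one^\top$. By considering diagonal entries in an eigenbasis of $A$, we see that
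\begin{equation}\label{eq:dist}
\tr g_\sigma(A)\le\norm{A-X}_F^2\qquad\text{for every symmetric $X$ with }\norm X\le\sigma .
\end{equation}
The next lemma supplies suitable matrices $X$. It is a dual form of the weighted Tur\'an theorem, in the spirit of Motzkin and Straus \cite{MS}.

\begin{lem}\label{lem:Y}
Let $0\le\tau\le1$ and $\beta_\tau=(r-j)k^2+j(k+\tau)^2$. There are a symmetric nonnegative matrix $Y$ and a vector $\gamma\in[0,1]^n$ such that
\[
Y\circ A=0,\qquad \norm Y_F^2\le\beta_\tau,\qquad Y\one=k\one+\tau\gamma,\qquad \sum_v\gamma_v=j(k+1).
\]
\end{lem}

\begin{proof}
Put $B=J-A$. We first recall an argument of Erd\H{o}s \cite{Erdos}. For every vector $z\ge0$ there is a partition $V_1,\dots,V_r$ of the vertices, with empty classes allowed, such that
\begin{equation}\label{eq:erdos}
z^\top Bz\ge\sum_iz(V_i)^2,\qquad\text{where } z(V_i)=\sum_{v\in V_i}z_v .
\end{equation}
To see this, choose a vertex with the largest value of $(Az)_v$. Let $S$ be its neighborhood, and let $V_1$ be the complement of $S$. The ordered adjacent pairs that meet $V_1$ contribute at most $2z(V_1)z(S)$ to $z^\top Az$. The graph induced on $S$ is $K_r$-free, so \eqref{eq:erdos} follows by induction on $r$.

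Let $\mathcal C$ be the set of vectors $Y\one$, where $Y$ is symmetric and nonnegative and satisfies the first two conditions of the lemma. Let $\mathcal D$ be the set of vectors $k\one+\tau\gamma$, where $\gamma\in[0,1]^n$ has sum $j(k+1)$. Both sets are compact and convex. If they are disjoint, there is a vector $y$ with $\max_{\mathcal C}\ip y\cdot<\min_{\mathcal D}\ip y\cdot$.

Let $z$ be the positive part of $y$. Then $\big(\frac{y_u+y_v}2\big)_+^2\ge z_uz_v$ for all $u,v$, so
\[
\max_{\mathcal C}\ip y\cdot=\Big(\beta_\tau\sum_{u,v}B_{uv}\Big(\frac{y_u+y_v}2\Big)_+^2\Big)^{1/2}\ge\Big(\beta_\tau\sum_iz(V_i)^2\Big)^{1/2}.
\]
Order the classes by decreasing cardinality. The first $j$ classes contain at least $j(k+1)$ vertices. Let $\gamma$ be the indicator vector of $j(k+1)$ of these vertices. By the Cauchy--Schwarz inequality,
\[
\ip y{k\one+\tau\gamma}\le\sum_{i\le j}(k+\tau)z(V_i)+\sum_{i>j}k\,z(V_i)\le\Big(\beta_\tau\sum_iz(V_i)^2\Big)^{1/2}.
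\]
This contradicts the choice of $y$.
\end{proof}

\begin{lem}\label{lem:low}
If $0\le\sigma\le k$, then $\Delta(\sigma)\le\delta\big(\frac{9\sigma}{2n}-1\big)$.
\end{lem}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:Y} with $\tau=0$. Then $S=Y/k$ is symmetric and doubly stochastic, with $S\circ A=0$ and $\norm S_F^2\le r$. The matrix $X=\sigma(2J/n-S)$ has norm at most $\sigma$, so \eqref{eq:dist} gives
\[
\tr g_\sigma(A)\le2m-4\sigma d+r\sigma^2 .
\]
The graph $T$ has $r$ nonzero eigenvalues. Their absolute values are at least $k$ and sum to $2\lambda_T$. Thus $\tr g_\sigma(A(T))=2m_T-4\sigma\lambda_T+r\sigma^2$, and
\[
\Delta(\sigma)\le-\delta+4\sigma(\delta/n+\epsilon).
\]
Finally, $\epsilon\le1/(4n)\le\delta/(8n)$.
\end{proof}

\begin{lem}\label{lem:mid}
If $j\ge1$ and $0\le\tau\le1$, then
\[
\Delta(k+\tau)\le\delta\Big(\frac{\psi(\tau)}n-1+\frac{\tau(1-\tau)}4\Big),
\]
where $\psi(\tau)=4k+4\tau+2\tau^2+k(2\tau-\tau^2)+\frac{k+1}2$.
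\end{lem}

\begin{proof}
\setcounter{claim}{0}
Let $\sigma=k+\tau$ and $\rho=k+\tau\alpha$, and take $Y$ and $\gamma$ from Lemma~\ref{lem:Y}. The row sums of $Y$ are at most $\sigma$, so $\norm Y\le\sigma$. Put $u=\one/\sqrt n$ and $w=\tau(\gamma-\alpha\one)/\sqrt n$. Then
\[
X=\sigma uu^\top-(I-uu^\top)Y(I-uu^\top)=(\sigma+\rho)uu^\top+uw^\top+wu^\top-Y
\]
satisfies $\norm X\le\sigma$ and $\norm X_F^2=\sigma^2+\norm Y_F^2-\rho^2-2\norm w^2$.

For a vertex $v$, put $e_v=n-k-\deg v$. These are integers greater than $-k$, and their sum is $n\alpha+\delta$. By \eqref{eq:dist},
\begin{equation}\label{eq:first}
\tr g_\sigma(A)\le2m-2(\sigma+\rho)d+\sigma^2+\beta_\tau-\rho^2+C,
\end{equation}
where
\[
C=\frac1n\sum_v\big(4\tau e_v(\gamma_v-\alpha)-2\tau^2(\gamma_v-\alpha)^2\big).
\]
Set $\kappa=(2\tau-\tau^2)(k-1)+3\tau^2$.

\begin{claim}\label{cl:C}
$C\le(4\tau-2\tau^2)\alpha(1-\alpha)+(4\tau-2\tau^2-4\tau\alpha+\kappa)\,\delta/n$.
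\end{claim}
For an integer $e>-k$ and $0\le x\le1$, we have
\begin{equation}\label{eq:point}
4\tau ex-2\tau^2x^2\le(4\tau-2\tau^2)e+\kappa\,\frac{e(e-1)}{k+e}.
\end{equation}
For $e\ge1$, the left side is at most $(4\tau-2\tau^2)e+2\tau^2(e-1)$. This settles $e=1$, and for $e\ge2$ we use $\kappa\ge\tau^2(k+2)$ and $2(k+e)\le(k+2)e$. For $e\le0$, the left side is nonpositive. This settles $e=0$, and for $e\le-1$ we use $\kappa\ge(2\tau-\tau^2)(k-1)$ and $(1-e)/(k+e)\ge2/(k-1)$.

The Caro--Wei inequality \cite{Caro,Wei} states that $\sum_v1/(n-\deg v)$ is at most the clique number of $G$. Hence
\[
\sum_v\frac{e_v(e_v-1)}{k+e_v}=\sum_v\Big(e_v-k-1+\frac{k(k+1)}{k+e_v}\Big)\le n\alpha+\delta-n(k+1)+rk(k+1)=\delta .
\]
Now sum \eqref{eq:point} with $e=e_v$ and $x=\gamma_v$, and use $\sum_v\gamma_v=n\alpha$. The claim follows.

Substituting Claim~\ref{cl:C} in \eqref{eq:first}, and discarding the term $-2\tau\alpha\delta/n$, gives
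\begin{equation}\label{eq:second}
\tr g_\sigma(A)\le U-\delta+\frac\delta n\Big(\psi(\tau)-\frac{k+1}2\Big),
\end{equation}
where
\begin{align*}
U&=2m_T-2(\sigma+\rho)d_T+\sigma^2+\beta_\tau-\rho^2+(4\tau-2\tau^2)\alpha(1-\alpha)\\
&=(d_T-\sigma)^2+2\alpha(1-\alpha)+(1-\tau)^2\big(j-1+(1-\alpha)^2\big).
\end{align*}
The second expression follows from the identities $2m_T=n^2-\beta_1$, $d_T+\rho=n-\alpha(1-\tau)$ and $\beta_\tau-\beta_1=j(1-\tau)^2-2n\alpha(1-\tau)$.

\begin{claim}\label{cl:U}
$U-\tr g_\sigma(A(T))\le(k+1)/n+\tau(1-\tau)/2$.
\end{claim}
We have $\tr g_\sigma(A(T))=(\lambda_T-\sigma)^2+(j-1)(1-\tau)^2+(\theta-\sigma)_+^2$. By \eqref{eq:eps}, $\alpha(1-\alpha)=\epsilon(n+1-2\alpha+\epsilon)$, and therefore
\[
(d_T-\sigma)^2+2\alpha(1-\alpha)-(\lambda_T-\sigma)^2=\epsilon(2\theta+2\sigma-\epsilon)\le\frac{k+1}n .
\]
Also $\theta-\sigma\ge(1-\tau)(1-\alpha)-\tau\alpha$. Since $a^2-(a-c)_+^2\le2ac$ for $a,c\ge0$, we get
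\[
(1-\tau)^2(1-\alpha)^2-(\theta-\sigma)_+^2\le2\tau(1-\tau)\alpha(1-\alpha)\le\frac{\tau(1-\tau)}2 .
\]
Adding the last two inequalities proves the claim.

The lemma follows from \eqref{eq:second}, Claim~\ref{cl:U} and $\delta\ge2$.
\end{proof}

To handle larger $\sigma$, put $R(\sigma)=\tr g_\sigma(A)-g_\sigma(\lambda_T)$. Note that $\Delta(\sigma)\le R(\sigma)$.

\begin{lem}\label{lem:tail}
If $0\le t<n/2$ and $L\ge t$, then
\[
\int_t^L\Delta(\sigma)\,d\sigma\le\frac{n-2t}6\,R(t)_+ .
\]
\end{lem}

\begin{proof}
The matrix $A-J/2$ has Frobenius norm $n/2$, and $J$ has rank one. So the second singular value of $A$ is at most $n/2$, that is, $|\lambda_i|\le n/2$ for $i\ge2$. Letting $p\to\infty$ in Theorem~\ref{thm:large} gives $\lambda_1\le\lambda_T$. Moreover $\lambda_T\ge n-\lceil n/3\rceil\ge n/2$.

For $\sigma\ge t$, put
\[
c=\Big(\frac{n/2-\sigma}{n/2-t}\Big)_+^2,\qquad h=g_\sigma-c\,g_t .
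\]
The function $h$ is nonpositive on $[0,n/2]$, vanishes at $n/2$, and is nondecreasing on $[n/2,\infty)$. Hence $\tr h(A)\le h(\lambda_T)$, which says that $R(\sigma)\le cR(t)$. The integral of $c$ over $\sigma\ge t$ is $(n-2t)/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Since $k\le n/3$, Lemma~\ref{lem:low} gives
\[
I(L)\le\delta L\Big(\frac{9L}{4n}-1\Big)<0\qquad(0<L\le k).
\]
By \eqref{eq:parts}, it remains to show that $I(L)\le0$ for $L>k$.

\medskip\noindent\textbf{Case 1:} $j\le2$. The negative eigenvalues of $T$ contribute at most $j\le\delta$ to $\tr g_k(A(T))$. Thus $R(k)\le\Delta(k)+\delta\le9k\delta/(2n)$. Lemma~\ref{lem:tail} with $t=k$ now gives
\[
\frac{I(L)}\delta\le\frac{9k^2}{4n}-k+\frac{9k}{2n}\cdot\frac{n-2k}6=\frac k4\Big(\frac{3k}n-1\Big)\le0 .
\]

\noindent\textbf{Case 2:} $j\ge3$. Then $r\ge4$ and $n\ge4k+3$. Define
\[
\Psi(\sigma)=\frac{9\sigma}{2n}-1\quad(0\le\sigma\le k),\qquad
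\Psi(k+\tau)=\frac{\psi(\tau)}n-\frac{15}{16}\quad(0<\tau\le1).
\]
Lemmas~\ref{lem:low} and~\ref{lem:mid} show that $\Delta\le\delta\Psi$ on $[0,k+1]$. The function $\Psi$ is nondecreasing, and
\[
n\int_0^{k+1}\Psi(\sigma)\,d\sigma=\frac94k^2+\frac{31k+19}6-n\Big(k+\frac{15}{16}\Big).
\]
Lemma~\ref{lem:mid} also gives $R(k+1)=\Delta(k+1)\le\frac\delta n\big(\frac{11k+13}2-n\big)$. For $L\ge k+1$, Lemma~\ref{lem:tail} and the AM--GM inequality then yield
\[
\frac n\delta\int_{k+1}^L\Delta(\sigma)\,d\sigma\le\frac16\Big(\frac{11k+13}2-n\Big)_+(n-2k-2)\le\frac{(7k+9)^2}{96}.
\]
Since $n\ge4k+3$ and $k\ge1$, we have
\[
n\int_0^{k+1}\Psi(\sigma)\,d\sigma+\frac{(7k+9)^2}{96}\le\frac{115-26k-119k^2}{96}<0 .
\]
Hence $I(L)<0$ for $L\ge k+1$. The same inequality shows that the convex function $L\mapsto\int_0^L\Psi$, which vanishes at $0$, is negative at $k+1$. So $I(L)<0$ for $0<L\le k+1$ as well.
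\end{proof}

\section{Counterexamples}\label{sec:counter}

We first show that Conjecture~\ref{con:main} does not extend below $p=2$. The reason is the known growth rate $n^{1+p/2}$ of the maximum $p$-energy in this range; see \cite{Nik16}.

\begin{thm}
Fix $0<p<2$ and $r\ge2$. For every sufficiently large power of two $n$, some bipartite graph $G$ of order $n$ has $\E_p(G)>\E_p(T_r(n))$.
\end{thm}

\begin{proof}
Let $H$ be a Hadamard matrix of order $N=n/2$, and let $G$ have biadjacency matrix $(J+H)/2$. This is a rank one perturbation of $H/2$, so at least $N-1$ of its singular values are at least $\sqrt N/2$. Hence $\E_p(G)\ge2(N-1)(\sqrt N/2)^p$. On the other hand $\E_p(T_r(n))\le rn^p$, and $p<1+p/2$.
\end{proof}

The next example explains why Section~\ref{sec:small} needs a separate argument.

\begin{thm}
Fix $2<p<3$, and let $G$ be the disjoint union of two copies of $K_{s+1}$. If $s$ is sufficiently large, then $\E_p(G_{uv})<\E_p(G)$ for all distinct nonadjacent vertices $u,v$.
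\end{thm}

\begin{proof}
We have $\E_p(G)=2s^p+2s$. The graph $G_{uv}$ is the disjoint union of $K_s$ and of $K_{s+2}$ with one edge removed. Its nonzero eigenvalues are $s-1$, the value $-1$ with multiplicity $2s-2$, and the roots of $x^2-(s-1)x-2s$. These roots are $s+1-2/s+O(s^{-2})$ and $-2+O(1/s)$. Therefore
\[
\E_p(G_{uv})-\E_p(G)=p(p-3)s^{p-2}+O(1),
\]
which is negative for large $s$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Theorems~\ref{thm:large} and~\ref{thm:small}, together with Tur\'an's theorem, show that every $K_{r+1}$-free graph $G$ of order $n$ satisfies
\[
\E_p(G)\le\E_p(T_r(n))\qquad\text{for all real }p\ge2,
\]
with equality only when $G=T_r(n)$. This proves Conjecture~\ref{con:main}, and the range of $p$ is best possible.

A stronger statement may hold: that $T_r(n)$ maximizes $\sum_i(|\lambda_i|-\sigma)_+^2$ for each single $\sigma\ge0$. It would give the inequality for all $p\ge2$ at once. We have not proved it.

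\section*{Declaration of AI use}

This paper was written by an AI system. Its proofs have not been refereed or checked by computer.

\end{document}
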